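\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sL}{\mathcal L}
\newcommand{\sN}{\mathcal N}
\newcommand{\sW}{\mathcal W}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The Lerch Zeta Function and Random Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lagarias identified the Lerch $L$-functions on the critical line as the
Eisenstein series of the Heisenberg nilmanifold. This paper proves the
analogue of the random wave conjecture for their value distribution. For
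every primitive character $\chi \pmod q$ and every real $t$, the normalized
function $L^{\pm}(\chi,\frac12+it,a,c)$ of $(a,c)$ is asymptotically complex
Gaussian as the conductor $Q=q(2+|t|)$ tends to infinity. The result is
unconditional and involves no average over $t$, $\chi$ or $q$. The Gaussian
law already holds on almost all squares of side $Q^{-1/2}$, and the exponent
$\frac12$ is sharp. Near $s=\frac12+it$ the Lerch $L$-functions converge to
an explicit Gaussian entire function, which determines the local statistics
of their zeros. All of this follows from one fact: on a logarithmic scale
the twisted Weil--Brezin map converges to a Wiener integral.
\end{abstract}

\maketitle

\section{Introduction}

For $0<a,c<1$ and $\Re(s)>0$, the convergent series
\[
\zeta(s,a,c)=\sum_{n\ge0}e^{2\pi ina}(n+c)^{-s}
\]
gives the \emph{Lerch zeta function}. A primitive Dirichlet character
$\chi\pmod q$ has two \emph{Lerch $L$-functions}
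\begin{equation}\label{defL}
L^{\pm}(\chi,s,a,c)=\sum_{n\in\ZZ}\chi(n)\sgn(n+qc)^k\,e^{2\pi ina}\,|n+qc|^{-s},
\qquad \pm=(-1)^k,\ k=0,1.
\end{equation}
These series converge for $\Re(s)>0$ when $qa,qc\notin\ZZ$. For $q=1$ one
has $\zeta=\frac12(L^++L^-)$. Lagarias \cite[Theorem 9.5]{La} showed that on
the line $s=\frac12+it$ the functions \eqref{defL} are Eisenstein series for
the Heisenberg group. They furnish the continuous spectrum of an invariant
differential operator on the nilmanifold $H(\ZZ)\backslash H(\RR)$.

A central question about Eisenstein series is how their values are
distributed when the spectral parameter or the level is large. On the
modular surface the random wave conjecture of Berry \cite{Be} and of Hejhal
and Rackner \cite{HR} predicts a Gaussian law. We prove that this prediction
is correct on the Heisenberg nilmanifold, in both aspects at once. The
following is a special case of Theorem \ref{wave}.

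\begin{theorem}\label{intro}
Let $(a,c)$ be uniformly distributed in a fixed measurable set
$\Omega\subseteq(0,1)^2$ of positive area.
\begin{enumerate}
\item As $|t|\to\infty$, the random variable
$\zeta(\frac12+it,a,c)/\sqrt{\log|t|}$ converges in law to a standard
complex Gaussian.
\item Let $\chi\pmod q$ be primitive, let $t\in\RR$, and put $Q=q(2+|t|)$.
As $Q\to\infty$ in any manner, the two random variables
\[
\Big(2\,\frac{\varphi(q)}{q}\log Q\Big)^{-1/2}L^{\pm}(\chi,\tfrac12+it,a,c)
\]
converge in law to independent standard complex Gaussians.
\end{enumerate}
\end{theorem}

There are no exceptional heights, characters or moduli. In particular,
part (2) applies to the central values, at $t=0$, of every sequence of
primitive characters of growing conductor.

\subsection{Previous work}

The functional equations of $L^\pm$ are developed in \cite{LL} and
\cite{La}. Limit laws for the Lerch zeta function on lines
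$\Re(s)>\frac12$ are classical; see \cite{LG} and \cite{Mi}. On the critical
line the literature concerns low moments, including mean values over a
parameter at fixed $s$; references are given in \cite{HS}.

The closest work is that of Heap and Sahay \cite{HS}. They bounded the
fourth moment in $t$ of the Hurwitz zeta function for irrational shifts of
irrationality exponent below $3$. They conjectured a Gaussian law in $t$ for
almost every shift, and suggested the same behaviour for the Lerch zeta
function. They also record a conjecture of Andersson on Gaussian moments
when both $t$ and the shift are averaged. Our theorems concern a single
Eisenstein series, so that $t$ is fixed and the point $(a,c)$ varies. We know
of no earlier limit theorem in this setting.

For Eisenstein series on the modular surface, the second moment was found by
Luo and Sarnak \cite{LS} and the fourth by Djankovi\'c and Khan \cite{DK}.
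Pan \cite{Pa} studied the fourth moment in the level aspect.

\subsection{Present paper}

The series \eqref{defL} has effective length $Q$. For sums whose length is a
power of $Q$, control of all moments would give bounds of Lindel\"of
strength. We use only moments of order at most four.

The terms with $|n+qc|$ of size $Q^u$ contribute equally to the variance for
all $u\in[0,1]$. We cut this range into many blocks, separated by small gaps.
A suitably small translation in $a$ leaves the earlier blocks almost fixed
and makes the next one oscillate. The blocks therefore behave like martingale
differences. For $u<\frac12$, a fourth moment estimate controls their
conditional variances.

The Heisenberg--Fourier operator of \cite{La} exchanges $u$ with $1-u$, and
so handles $u>\frac12$. It remains to show that the two halves are
independent. Along a segment of length $Q^{-1/2}$ in the $c$-direction the
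second half is almost constant, while the first already attains its limiting
distribution.

\subsection{Related work}

The block argument is an adaptation of classical ideas: Bernstein's
separated blocks, the theorem of Salem and Zygmund on lacunary series
\cite{SZ}, and the martingale central limit theorem \cite{Mc}. Soundararajan
and Xu \cite{SX} used the last of these to obtain Gaussian laws for random
multiplicative functions from fourth moments. Gaussian laws for additive
twists of a fixed cusp form were proved, by other methods, in \cite{PR} and
\cite{No}.

Davenport and Erd\H os \cite{DE} and Lamzouri \cite{Lam} proved Gaussian
laws for sums of a fixed character over moving intervals of length
$q^{o(1)}$. Harper \cite{Ha} treated lengths $q^{1-o(1)}$ for almost all
characters, and showed that there are exceptions. Mixed sums of length
comparable to $q$ are studied in \cite{BKS}. Theorem \ref{brown} covers every
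length $q^u$, $0<u\le1$, and every primitive character, for sums that carry
a weight and an additive twist.

\medskip\noindent\textbf{Notation.}
We write $e(x)=e^{2\pi ix}$ and $\hat f(\xi)=\int f(y)e(-y\xi)\,dy$. For real
$x$, the distance to the nearest integer is $\|x\|_{\ZZ}$. Unmarked norms are
$L^2$-norms. Throughout, $\chi$ is primitive modulo $q\ge1$, and
\[
T=2+|t|,\qquad Q=qT,\qquad \kappa=q/\varphi(q)\ll\log\log 3Q .
\]
Limits are taken along an arbitrary sequence of triples $(q,\chi,t)$ with
$Q\to\infty$. A standard complex Gaussian $Z$ has density
$\pi^{-1}e^{-|z|^2}$, so that $\EE\,e^{i\Re(\lambda Z)}=e^{-|\lambda|^2/4}$.
The law of $m+\sigma Z$ is $N_{\CC}(m,\sigma^2)$. Complex Brownian motion is
normalized by $\EE|B(u)|^2=u$.

\section{Main Results}

We use the coordinates of \cite{La} on the Heisenberg group, in which
\[
[a,c,z][a',c',z']=[a+a',\,c+c',\,z+z'+ca'].
\]
The nilmanifold $\sN=H(\ZZ)\backslash H(\RR)$ carries the probability measure
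$da\,dc\,dz$, with expectation $\EE$. For $g=[a,c,z]\in\sN$ and $w\in\CC$ put
\[
\sL^{\pm}(w;g)=\Big(\frac{\kappa}{2\log Q}\Big)^{1/2}e(qz)\,
L^{\pm}\Big(\chi,\frac12+it+\frac{w}{\log Q},a,c\Big).
\]
From now on $\Omega\subset\RR^2$ is a fixed bounded measurable set of positive
area. \emph{Convergence in law on $\Omega$} refers to the point $g=[a,c,0]$
with $(a,c)$ uniform in $\Omega$.

In Section \ref{prelim} we rewrite the twisted Weil--Brezin map as an
isometry $v\mapsto X(v)$, where $v$ is a function of
$u=\log|n+qc|/\log Q$. Section \ref{fourth} contains the fourth moment
estimates. In Section \ref{gauss} we show that $X$ becomes a Wiener integral.

\medskip\noindent\textbf{Theorem \ref{wiener}(1).} (Wiener limit)
\emph{For every $v\in L^2([0,1],\CC^2)$, the function $X(v)$ converges in law
on $\Omega$ to $N_{\CC}(0,\|v\|^2)$.}
\medskip

In Section \ref{apps} we apply this to Lerch $L$-functions. The limiting
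object is the Gaussian entire function
\begin{equation}\label{defG}
\sG(w)=\int_0^1e^{-wu}\,dB(u).
\end{equation}

\noindent\textbf{Theorem \ref{wave}.} (Random wave theorem)
\emph{The functions $\sL^+(w;g)$ and $\sL^-(w;g)$ converge jointly in law on
$\Omega$, locally uniformly in $w$, to two independent copies of $\sG$.}

\medskip\noindent\textbf{Theorem \ref{planck}.} (Wavelength scale)
\emph{Fix $\frac12\le\beta<1$. On almost all squares of side $Q^{-\beta}$,
the values of $\sL^\pm(0;\cdot)$ are asymptotically Gaussian with variance
$2-2\beta$. For $\beta=\frac12$ they are standard Gaussian.}

\medskip\noindent\textbf{Theorem \ref{zeros}.} (Local statistics of zeros)
\emph{The zeros of $L^\pm(\chi,s,a,c)$, centred at $\frac12+it$ and dilated
by $\log Q$, converge in law on $\Omega$ to the zeros of $\sG$.}
\medskip

Theorem \ref{brown} is the application to character sums. Section
\ref{concl} discusses the limits of the method. Appendix A proves the bound
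for a complete character sum that is used in Section \ref{fourth}.

\section{Preliminary Results}\label{prelim}

\subsection{Twisted Weil--Brezin maps}

The map $\sW=\sW_\chi$, denoted $\sW_{q,q}(\chi)$ in \cite{La}, is
\[
\sW(f)([a,c,z])=\kappa^{1/2}e(qz)\sum_{n\in\ZZ}\chi(n)f(n+qc)e(na).
\]
It is an isometry from $L^2(\RR)$ into $L^2(\sN)$ \cite[Lemma 5.3]{La}. This
comes from Parseval's identity in $a$ and the unfolding formula
\begin{equation}\label{unfold}
\int_0^1\sum_{n\in\ZZ}A(n)F(n+qc)\,dc=\frac1q\sum_{x\bmod q}A(x)\int_{\RR}F(y)\,dy,
\end{equation}
valid when $A$ has period $q$ and $F$ is integrable.

We need two translations and the Heisenberg--Fourier operator:
\begin{gather*}
M_\alpha F(g)=F(g[\alpha,0,0]),\qquad S_\gamma F(g)=F(g[0,\gamma,0]),\\
RF([a,c,z])=F([-c,a,z-ac]).
\end{gather*}
Each is induced by a measure-preserving map of $\sN$, and so commutes with
pointwise operations on functions. Substitution gives
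\begin{gather}
M_\alpha\sW(f)=\sW\big(e(\alpha\,\cdot)f\big),\qquad
S_\gamma\sW(f)=\sW\big(f(\cdot+q\gamma)\big),\label{inter}\\
RS_\gamma=M_\gamma R,\qquad RM_\alpha=S_{-\alpha}R.\label{swap}
\end{gather}
On functions with central character $e(Nz)$ one has
\begin{equation}\label{comm}
M_\alpha S_\gamma=e(-N\alpha\gamma)S_\gamma M_\alpha .
\end{equation}
Finally, with $\tau(\chi)$ the Gauss sum,
\begin{equation}\label{poisson}
R\,\sW_\chi(f)=q^{-1/2}\tau(\chi)\,\sW_{\bar\chi}(f^*),\qquad
f^*(y)=q^{-1/2}\hat f(y/q);
\end{equation}
compare \cite[Section 8]{La}. Indeed, for Schwartz $f$ the left side equals
$\kappa^{1/2}e(qz)\sum_n\chi(n)f_c(n+qa)$, where $f_c(y)=f(y)e(-cy)$. The
$m$-th Fourier coefficient in $a$ of this sum is
$q^{-1}\tau(\chi)\bar\chi(m)\hat f(c+m/q)$.

\subsection{Profiles and the $R$-operator}

\begin{defi}
A \emph{profile} is a function $v=(v_+,v_-)\in L^2(\RR,\CC^2)$. We set
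\[
f_v(y)=\frac{|y|^{-1/2-it}}{\sqrt{2\log Q}}\big(v_+(u)+\sgn(y)v_-(u)\big),
\qquad u=\frac{\log|y|}{\log Q},
\]
and $X(v)=X_{\chi,t}(v)=\sW_\chi(f_v)$.
\end{defi}

The map $X$ is linear, and $\|X(v)\|=\|f_v\|=\|v\|$. Profiles are held fixed
as $Q\to\infty$, and implied constants may depend on them.

\begin{lemma}\label{dual}
There are numbers $\epsilon_\pm$ of modulus one, depending on $\chi$ and $t$,
such that every profile $v$ satisfies
\[
\|RX_{\chi,t}(v)-X_{\bar\chi,-t}(v^\sharp)\|\to0,
\qquad v^\sharp_\pm(u)=\epsilon_\pm v_\pm(1-u).
\]
\end{lemma}

\begin{proof}
Both maps are isometries in $v$. We may therefore suppose that only the
component with sign $(-1)^k$ is nonzero, and that it equals
$\int b(\omega)e^{i\omega u}\,d\omega$ with $b\in C_c^\infty(\RR)$. Then
\[
f_v(y)=\frac1{\sqrt{2\log Q}}\int b(\omega)\sgn(y)^k|y|^{-1/2-ir}\,d\omega,
\qquad r=t-\frac{\omega}{\log Q}.
\]
The Fourier transform of the tempered distribution $\sgn(y)^k|y|^{-1/2-ir}$
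is $\Gamma_k(r)\sgn(y)^k|y|^{-1/2+ir}$, where
\[
\Gamma_k(r)=(-i)^k\pi^{ir}\,
\frac{\Gamma(\frac14+\frac k2-\frac{ir}2)}{\Gamma(\frac14+\frac k2+\frac{ir}2)};
\]
see \cite[Section 9.4]{La}. So $f_v^*$ is the function attached, at height
$-t$, to the profile with nonzero component
$\int b(\omega)\Gamma_k(r)q^{-ir}e^{-i\omega u}\,d\omega$.

The factor $\Gamma_k(r)q^{-ir}$ has modulus one. By Stirling's formula its
argument has derivative $-\log(q(2+|r|))+O(1)$. On the support of $b$ it
therefore equals $\Gamma_k(t)q^{-it}e^{i\omega}+O(1/\log Q)$. The lemma follows
from Plancherel's theorem and \eqref{poisson}.
\end{proof}

To prove a limit statement it is enough to prove it along a subsequence of
each subsequence. We may thus assume that $\epsilon_\pm$ converge, and treat
$v^\sharp$ as a fixed profile.

By \eqref{inter}, if $v$ is supported in $(-\infty,b]$ then
\begin{equation}\label{Minv}
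\|M_\alpha X(v)-X(v)\|\ll|\alpha|Q^b .
\end{equation}
By \eqref{swap} and Lemma \ref{dual}, if $v$ is supported in $[1-b,\infty)$
then, uniformly in $\gamma$,
\begin{equation}\label{Sinv}
\|S_\gamma X(v)-X(v)\|\ll|\gamma|Q^b+o(1).
\end{equation}

\subsection{Truncation of Lerch $L$-functions}

Let $v_w^\pm$ be the profile whose component with sign $\pm$ is
$e^{-wu}\mathbf 1_{[0,1]}(u)$ and whose other component is zero.

\begin{lemma}\label{trunc}
For every fixed $K$, we have
$\sup_{|w|\le K}|\sL^\pm(w;\cdot)-X(v_w^\pm)|\to0$ in probability on $\sN$.
\end{lemma}

\begin{proof}
Put $y=n+qc$ and $Y=Q\log^2Q$. The function $X(v_w^\pm)$ consists of the
terms of $\sL^\pm$ with $1\le|y|\le Q$. There are at most two terms with
$|y|<1$. They contribute $O((\kappa/\log Q)^{1/2}\|qc\|_{\ZZ}^{-1})$, which
tends to zero in probability.

The terms with $Q<|y|\le Y$ have mean square $O(\log\log Q/\log Q)$,
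uniformly for $|w|\le K+1$. By the mean value inequality for holomorphic
functions, the same bound holds for their supremum over $|w|\le K$.

For the terms with $|y|>Y$ we may assume that $\|qa\|_{\ZZ}\ge1/\log Q$.
Insert $\chi(n)=\tau(\bar\chi)^{-1}\sum_{j\bmod q}\bar\chi(j)e(jn/q)$, and put
$\theta_j=a+j/q$, so that $\|\theta_j\|_{\ZZ}\ge1/(q\log Q)$. On each of the
two half-lines $|y|>Y$, the phase
$n\theta_j-\frac{\operatorname{Im}s}{2\pi}\log|y|$ has a monotone derivative.
This derivative lies within $T/Y=1/(q\log^2Q)$ of $\theta_j$.

The Kusmin--Landau inequality \cite[Theorem 2.1]{GK} states that
$\sum e(\phi(n))\ll1/\lambda$ over any interval on which $\phi'$ is monotone
and $\|\phi'\|_{\ZZ}\ge\lambda$. With partial summation it bounds this part
of \eqref{defL} by
\[
\ll_K q^{-1/2}Y^{-1/2}\sum_{j\bmod q}\|\theta_j\|_{\ZZ}^{-1}
\ll q^{1/2}Y^{-1/2}\log Q\le1 .
\]
The normalizing factor $(\kappa/2\log Q)^{1/2}$ tends to zero.
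\end{proof}

The modulus of the difference in Lemma \ref{trunc} depends only on $(a,c)$
modulo $\ZZ^2$. So the lemma also holds on $\Omega$.

\section{Fourth Moments of Short Sums}\label{fourth}

\subsection{A character sum and an oscillatory integral}

The fourth moment of $X(v)$ involves the averages
\[
C(m,h)=\frac1q\sum_{x\bmod q}\chi(x)\bar\chi(x+m)\bar\chi(x+h)\chi(x+m+h)
\]
and their analogues at the real place. The first of the next two lemmas is
proved in Appendix A.

\begin{lemma}\label{charsum}
For all integers $m,h$ and all $\varepsilon>0$, we have
$C(m,h)\ll_\varepsilon q^{-1/2+\varepsilon}(q,mh)^{1/2}$.
\end{lemma}

\begin{lemma}\label{osc}
Let $m,h$ be nonzero real numbers. Let $E$ be the set of $y$ for which
$|y|$, $|y+m|$, $|y+h|$ and $|y+m+h|$ all lie in $[1,Q]$. If $\psi$ has
supremum and total variation $O(1)$, then
\[
\int_E\psi(y)\,|y(y+m+h)|^{-1/2-it}\,|(y+m)(y+h)|^{-1/2+it}\,dy
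\ll\frac{\log Q}{(T|mh|)^{1/2}} .
\]
\end{lemma}

\begin{proof}
We may assume that $E$ is nonempty, so that $|m|,|h|\le2Q$. Put
$P_1=y(y+m+h)$ and $P_2=(y+m)(y+h)=P_1+mh$. The integrand is
$\psi\rho e^{i\phi}$, where
\[
\rho=|P_1P_2|^{-1/2}\le1,\qquad \phi=t\log|P_2/P_1|,\qquad
|\phi'|=|tmh|\,|2y+m+h|\,\rho^2 .
\]
Since $\max(|P_1|,|P_2|)\ge|mh|/2$, we have
$\rho\ll|mh|^{-1/2}(|P_1|^{-1/2}+|P_2|^{-1/2})$. The Cauchy--Schwarz
inequality gives $\int_E|P_j|^{-1/2}\,dy\ll\log Q$. This settles the case
$|t|\le1$.

For $|t|>1$ put $\lambda=|tmh|^{1/2}$. On the part of $E$ where
$\lambda\rho\,|2y+m+h|\ge1$ we have $\rho/|\phi'|\le1/\lambda$. Both $\rho^2$
and $(\rho/\phi')^2$ are, up to sign, rational functions of bounded degree.
So this part is a union of $O(1)$ intervals on which $\rho/\phi'$ is
monotone, and integration by parts bounds its contribution by $O(1/\lambda)$.

On the rest of $E$ we have $\rho\le\min(1,(\lambda|2y+m+h|)^{-1})$. The
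integral of this bound is $\ll\lambda^{-1}\log(2+\lambda Q)\ll\lambda^{-1}\log Q$.
\end{proof}

\subsection{Diffuse functions}

Fix an even Schwartz function $k_0\ge0$ with $\int k_0=1$ and with $\hat k_0$
supported in $[-1,1]$. For $D\ge1$ and $\theta\in\RR$ put
\[
A_\theta Z=\int_{\RR}Dk_0(D\alpha)\,e(-\theta\alpha)\,M_\alpha Z\,d\alpha .
\]
If $M_\alpha$ multiplies a term by $e(\alpha y)$, then $A_\theta$ multiplies
it by $\hat k_0((\theta-y)/D)$.

\begin{defi}
A sequence of functions $Z$ on $\sN$ is \emph{$D$-diffuse} if $\|Z\|\ll1$ and
$\sup_\theta\|A_\theta Z\|\to0$.
\end{defi}

The $D$-diffuse sequences form a vector space that is closed under complex
conjugation. If $Z$ is $D$-diffuse and has a central character, then
$S_\gamma Z$ is $D$-diffuse by \eqref{comm}.

Fix $\beta\in[\frac12,1)$ and $0<\eta<\frac12(1-\beta)$, and put
$H=Q^{1-\beta-\eta}$. A profile is \emph{short} if it is a step function
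supported in $[\eta,1-\beta-\eta]$. A real number $\gamma$ is
\emph{admissible} if
\[
Q^{-\beta-\eta/2}\le|\gamma|\le Q^{-\beta}
\quad\text{and}\quad
|q\gamma+m|\ge Q^{-\eta/2}\ \text{ for all integers } m\ne0 .
\]
The inadmissible numbers form a proportion $O(Q^{-\eta/2})$ of
$[-Q^{-\beta},Q^{-\beta}]$. Below, $\gamma$ varies arbitrarily with
$(q,\chi,t)$, so that all conclusions are uniform in admissible $\gamma$.

\begin{prop}\label{diffuse}
Let $v,v'$ be short profiles supported in $[b,\infty)$. Let $D=Q^{b'}$ with
$0<b'<b$ fixed, and let $\gamma$ be admissible. Put
\[
Y=\Re\big(X(v)+S_\gamma X(v')\big),\qquad
\sigma^2=\tfrac12(\|v\|^2+\|v'\|^2).
\]
Then $\EE|X(v)|^4\le2\|v\|^4+o(1)$, and both $Y$ and $Y^2-\sigma^2$ are
$D$-diffuse.
\end{prop}

\begin{proof}
Write $X=X(v)$ and $X'=S_\gamma X(v')$. By the closure properties above, it
suffices to prove the fourth moment bound and to show that
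$\sup_\theta\|A_\theta Z\|\to0$ for
\[
Z=X,\qquad |X|^2-\|v\|^2,\qquad X\overline{X'},\qquad X^2,\qquad XX' .
\]

Let $f=f_v$. We treat two cases together:
\[
\delta=0,\ f'=f;\qquad\text{or}\qquad \delta=q\gamma,\ f'=f_{v'}(\cdot+\delta).
\]
Thus $\sW(f')$ is $X$ or $X'$ respectively. We have
$|f|^2,|f'|^2\ll Q^{-b}$ pointwise. In particular
$\|A_\theta X\|^2\ll DQ^{-b}\to0$. Put
\[
F_{m,h}(y)=f(y)\,\overline{f'(y+m)}\,\overline{f(y+h)}\,f'(y+m+h).
\]
This vanishes unless $|m+\delta|\le2H$ and $|h|\le2H$.

\emph{Step 1: the terms with $mh\ne0$.}
Let $\psi_{m,h}$ be weights with supremum and total variation $O(1)$. We claim
that
\begin{equation}\label{off}
\kappa^2\sum_{m,h\ne0}|C(m,h)|\,\Big|\int\psi_{m,h}F_{m,h}\,dy\Big|
\ll Q^{-\eta/4+\varepsilon}.
\end{equation}
Since $v,v'$ are step functions, Lemma \ref{osc} applies with $m+\delta$ in
place of $m$. Together with Lemma \ref{charsum}, it bounds the left side by
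\[
\ll Q^{-1/2+\varepsilon}
\sum_{\substack{m\ne0\\|m+\delta|\le2H}}\frac{(q,m)^{1/2}}{|m+\delta|^{1/2}}
\sum_{0<|h|\le2H}\frac{(q,h)^{1/2}}{|h|^{1/2}} .
\]
The sum over $h$ is $\ll Q^\varepsilon H^{1/2}\le Q^{1/4-\eta/2+\varepsilon}$.
In the sum over $m$ we have $|m+\delta|\ge Q^{-\eta/2}$ and
$0<|m|\le3Q^{1/2}$. The terms with $(q,m)=d$ therefore require
$d\le3Q^{1/2}$, and they contribute
\[
\ll d^{1/2}\big(Q^{\eta/4}+H^{1/2}/d\big)\ll Q^{1/4+\eta/4}.
\]
Summing over $d\mid q$ proves \eqref{off}.

\emph{Step 2: Hermitian products.}
We have $\sW(f)\overline{\sW(f')}=\sum_mZ_m(c)e(-ma)$, where
\[
Z_m(c)=\kappa\sum_n\chi(n)\bar\chi(n+m)f(n+qc)\overline{f'(n+m+qc)} .
\]
By \eqref{unfold},
\begin{equation}\label{Zm}
\|Z_m\|^2=\kappa^2\sum_hC(m,h)\int F_{m,h}\,dy .
\end{equation}
The operator $A_\theta$ retains only $O(D)$ values of $m$. For each of them
the term $h=0$ in \eqref{Zm} is $O(\kappa^2Q^{-b})$. Hence, by \eqref{off},
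\[
\big\|A_\theta\big(\sW(f)\overline{\sW(f')}-Z_0\big)\big\|^2
\ll\kappa^2DQ^{-b}+Q^{-\eta/4+\varepsilon}\to0 .
\]

It remains to evaluate $Z_0$. If $\delta=q\gamma$, then
$T|\delta|\ge HQ^{\eta/2}$. Lemma \ref{osc} and $|C(0,h)|\le1$ give
\[
\|Z_0\|^2\ll\kappa^2Q^{-b}+\kappa^2\Big(\frac{H}{T|\delta|}\Big)^{1/2}\log Q\to0 .
\]
If $\delta=0$, we use the fact that $|f|^2$ has total variation $O(Q^{-b})$.
M\"obius inversion gives
\[
Z_0=\kappa\sum_{d\mid q}\mu(d)\sum_n|f(dn+qc)|^2=\|v\|^2+O(Q^{-b+\varepsilon}).
\]
This disposes of $X\overline{X'}$ and $|X|^2-\|v\|^2$.

When $\delta=0$, the moment $\EE|X|^4$ is the sum of \eqref{Zm} over all $m$.
The terms with $m=0$ add up to $\|Z_0\|^2$, and by symmetry so do those with
$h=0$. Their common term is nonnegative. By \eqref{off} we obtain
$\EE|X|^4\le2\|v\|^4+o(1)$.

\emph{Step 3: bilinear products.}
Expand $\sW(f)\sW(f')$ as a sum over pairs $(n,n')$. The operator $A_\theta$
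inserts the factor $\hat k_0((\theta-n-n'-2qc)/D)$. In the mean square,
integration over $a$ matches the pair $(n,n+m+h)$ with the pair $(n+h,n+m)$.
So \eqref{unfold} gives
\[
\|A_\theta(\sW(f)\sW(f'))\|^2
=\kappa^2\sum_{m,h}C(m,h)\int
\hat k_0\Big(\frac{\theta-2y-m-h}{D}\Big)^2F_{m,h}(y)\,dy .
\]
The terms with $mh\ne0$ are covered by \eqref{off}, uniformly in $\theta$.
For each $y$, only $O(D)$ terms with $mh=0$ are nonzero. They satisfy
$|F_{m,h}(y)|\ll Q^{-b}(|f(y)|^2+|f'(y)|^2)$, and so contribute
$O(\kappa^2DQ^{-b})$ in total. This disposes of $X^2$ and $XX'$.
\end{proof}

\section{Gaussian Limit of the Weil--Brezin Map}\label{gauss}

\subsection{Short profiles}

A sequence of functions $G$ on $\sN$ is \emph{$M$-stable} if $|G|\le1$ and
$\|M_\alpha G-G\|\to0$ for every sequence $\alpha\to0$. We define
\emph{$S$-stable} in the same way, using $S_\gamma$.

\begin{prop}\label{twopoint}
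Let $v,v'$ be short profiles, let $\gamma$ be admissible, and let $G$ be
$M$-stable. Then
\[
\EE\big[G\,e^{i\Re(X(v)+S_\gamma X(v'))}\big]
=e^{-(\|v\|^2+\|v'\|^2)/4}\,\EE[G]+o(1).
\]
\end{prop}

\begin{proof}
Fix a large integer $J$. Choose disjoint closed intervals $[a_j,b_j]$,
$1\le j\le J$, in increasing order inside $[\eta,1-\beta-\eta]$. We require
that each has length at most $1/J$, and that together they omit a set of
measure at most $1/J$. Put $b_0=0$. Let $v_j,v_j'$ be the restrictions of
$v,v'$ to $[a_j,b_j]$, and set
\begin{gather*}
Y_j=\Re\big(X(v_j)+S_\gamma X(v_j')\big),\qquad
\sigma_j^2=\tfrac12(\|v_j\|^2+\|v_j'\|^2)\ll1/J,\\
G_j=G\,e^{i(Y_1+\dots+Y_j)},\qquad G_0=G.
\end{gather*}
Since $X$ is an isometry, the expectation in the proposition equals
$\EE[G_J]+O(J^{-1/2})$.

Fix $j$, and let $D=Q^{b'}$ with $b_{j-1}<b'<a_j$. We claim that
\begin{equation}\label{orth}
\EE[G_{j-1}Z]\to0\qquad\text{for every $D$-diffuse $Z$.}
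\end{equation}
Put $U=\sum_{l<j}X(v_l)$ and $U'=\sum_{l<j}S_\gamma X(v_l')$. For
$x\in\RR/\ZZ$ define the function
\[
\Phi(x)=G\,e^{i\Re(U+e(x)U')}
\]
on $\sN$. By \eqref{Minv} and \eqref{comm},
\[
\|M_\alpha G_{j-1}-\Phi(-q\gamma\alpha)\|\ll\|M_\alpha G-G\|+|\alpha|Q^{b_{j-1}} .
\]
The integral of the right side against $Dk_0(D\alpha)\,d\alpha$ tends to zero.
Since $M_\alpha$ preserves expectations, it follows that
\[
\EE[G_{j-1}Z]=\int Dk_0(D\alpha)\,\EE\big[\Phi(-q\gamma\alpha)\,M_\alpha Z\big]\,d\alpha+o(1).
\]

At each point of $\sN$, the function $x\mapsto\Phi(x)$ has Lipschitz constant
at most $2\pi|U'|$, and its Fourier coefficients $\Phi_l$ are bounded by $1$.
Its Fej\'er mean of order $K$ differs from it by $O(|U'|K^{-1/2})$, uniformly
in $x$. Since $\|U'\|,\|Z\|\ll1$, we obtain
\[
\EE[G_{j-1}Z]=\sum_{|l|<K}\Big(1-\frac{|l|}K\Big)\EE[\Phi_l\,A_{lq\gamma}Z]
+O(K^{-1/2})+o(1).
\]
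Each term of the sum tends to zero because $Z$ is $D$-diffuse. Letting
$K\to\infty$ proves \eqref{orth}.

By Proposition \ref{diffuse}, we may apply \eqref{orth} to $Y_j$ and to
$Y_j^2-\sigma_j^2$. The same proposition gives $\EE|Y_j|^3\ll J^{-3/2}+o(1)$,
with a constant independent of $J$. Expanding $e^{iY_j}$ to second order, we
find
\[
\EE[G_j]=(1-\tfrac12\sigma_j^2)\,\EE[G_{j-1}]+O(J^{-3/2})+o(1).
\]
Iteration gives
\[
\EE[G_J]=e^{-(\|v\|^2+\|v'\|^2)/4}\,\EE[G]+O(J^{-1/2})+o(1).
\]
Now let $J\to\infty$.
\end{proof}

\subsection{Arbitrary profiles}

Let $\overline M$ and $\overline S$ be the averages of $M_\alpha$ and
$S_\gamma$ over the interval $[-\frac12Q^{-\beta},\frac12Q^{-\beta}]$. Then
$\overline M\,\overline SF(g)$ is the mean of $F$ over the square
\begin{equation}\label{square}
\Box_\beta(g)=\{g[\alpha,\gamma,0]:\ |\alpha|,|\gamma|\le\tfrac12Q^{-\beta}\}.
\end{equation}

\begin{theorem}[Wiener limit]\label{wiener}
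Let $v\in L^2([0,1],\CC^2)$.
\begin{enumerate}
\item The function $X(v)$ converges in law to $N_{\CC}(0,\|v\|^2)$, both on
$\sN$ and on $\Omega$.
\item Fix $\frac12\le\beta<1$, and let $v^0$ be the restriction of $v$ to
$[1-\beta,\beta]$. Then
\[
\big\|\overline M\,\overline S\,e^{i\Re X(v)}-e^{-\|v-v^0\|^2/4}\,e^{i\Re X(v^0)}\big\|\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(2) The map $v\mapsto e^{i\Re X(v)}$ is a contraction into $L^2(\sN)$. By
density we may assume that $v=v^1+v^0+v^2$, where for some $\eta>0$ the three
terms are step functions supported in
\[
[\eta,\,1-\beta-\eta],\qquad[1-\beta+\eta,\,\beta-\eta],\qquad[\beta+\eta,\,1-\eta]
\]
respectively. Put $F_j=e^{i\Re X(v^j)}$ and $p_j=e^{-\|v^j\|^2/4}$.

Proposition \ref{twopoint} with $G=1$ gives $\EE F_1\to p_1$. It also gives
$\EE[\overline{F_1}\,S_\gamma F_1]\to p_1^2$, uniformly for admissible
$\gamma$. The difference of two independent uniform points of the averaging
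interval is admissible with probability $1-o(1)$. Expanding the square gives
the first of the relations
\begin{equation}\label{halves}
\|\overline SF_1-p_1\|\to0,\qquad\|\overline MF_2-p_2\|\to0 .
\end{equation}
The profile $(v^2)^\sharp$ is short. So the second relation follows from the
first, for $(\bar\chi,-t)$, by Lemma \ref{dual} and \eqref{swap}.

By \eqref{Sinv} with $b=\beta-\eta$, the product $F_0F_2$ is invariant under
$S_\gamma$ for $|\gamma|\le Q^{-\beta}$, up to an error $o(1)$ in $L^2$. By
\eqref{Minv}, the function $F_0$ is invariant in the same sense under
$M_\alpha$ for $|\alpha|\le Q^{-\beta}$. All the $F_j$ are bounded, so in $L^2$
we have
\[
\overline M\,\overline S(F_1F_0F_2)=p_1\overline M(F_0F_2)+o(1)=p_1p_2F_0+o(1).
\]
This is (2).

(1) We first show that every $S$-stable $G$ satisfies
\begin{equation}\label{stable}
\EE[G\,e^{i\Re X(v)}]=e^{-\|v\|^2/4}\,\EE[G]+o(1).
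\end{equation}
Take $\beta=\frac12$ above, so that $v^0=0$. The product $GF_2$ is almost
invariant under $S_\gamma$ for $|\gamma|\le Q^{-1/2}$. Hence \eqref{halves}
gives
\[
\EE[GF_1F_2]=\EE[GF_2\,\overline SF_1]+o(1)=p_1\EE[GF_2]+o(1).
\]
By \eqref{swap}, the sequence $RG$ is $M$-stable. Lemma \ref{dual} and
Proposition \ref{twopoint}, with $v'=0$, give
\[
\EE[GF_2]=\EE[RG\cdot RF_2]=p_2\EE[G]+o(1).
\]
This proves \eqref{stable}. Taking $G=1$ and replacing $v$ by $\lambda v$,
$\lambda\in\CC$, gives the assertion on $\sN$.

For the assertion on $\Omega$, we may cut $\Omega$ into finitely many pieces
and assume that it lies in a half-open unit square $I$ with integer vertices.
Then $I\times[0,1)$ is a fundamental domain for $\sN$. For $l\in\ZZ$, define
$G=\mathbf 1_\Omega(a,c)\,e(lqz)$ on this domain. Since
$[a,c,z][0,\gamma,0]=[a,c+\gamma,z]$, this sequence is $S$-stable.

Now apply \eqref{stable} for all $l$ and all $\lambda v$. It shows that,
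conditionally on $(a,c)\in\Omega$, the pair $(e(qz),X(v))$ converges in law to
a uniform phase and an independent $N_{\CC}(0,\|v\|^2)$ variable. Finally
$X(v)([a,c,0])=e(-qz)X(v)([a,c,z])$, and the Gaussian law is invariant under
rotation.
\end{proof}

Since $X$ is linear, the Cram\'er--Wold device extends part (1) to any finite
family of profiles. The joint limit is
$\int_0^1v_+\,dB_++\int_0^1v_-\,dB_-$, where $B_+$ and $B_-$ are independent
complex Brownian motions.

\section{Lerch $L$-Functions viewed as Random Waves}\label{apps}

\subsection{Value distribution}

\begin{theorem}[Random wave theorem]\label{wave}
For every $K>0$, the functions $w\mapsto\sL^+(w;g)$ and $w\mapsto\sL^-(w;g)$
converge jointly in law on $\Omega$ to two independent copies of the function
$\sG$ in \eqref{defG}. The topology is that of uniform convergence on
$|w|\le K$.
\end{theorem}

\begin{proof}
By Lemma \ref{trunc} we may replace $\sL^\pm(w;\cdot)$ by $X(v_w^\pm)$.
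Theorem \ref{wiener} gives convergence of the finite-dimensional
distributions. The functions $w\mapsto X(v_w^\pm)$ are entire, and their mean
squares on $\Omega$ are $\ll\|v_w^\pm\|^2$, which is locally bounded in $w$.
Tightness follows from the mean value inequality and Montel's theorem.
\end{proof}

Theorem \ref{intro}(2) is the case $w=0$. Theorem \ref{intro}(1) follows on
taking $q=1$ and $\zeta=\frac12(L^++L^-)$.

\subsection{Small squares}

\begin{theorem}[Wavelength scale]\label{planck}
Fix $\frac12\le\beta<1$ and a sign. There are functions $m$ on $\sN$,
converging in law to $N_{\CC}(0,2\beta-1)$, with the following property. Let
$\nu_g$ be the distribution of $\sL^\pm(0;\cdot)-m(g)$ on the square
$\Box_\beta(g)$ of \eqref{square}. Then $\nu_g$ converges weakly to
$N_{\CC}(0,2-2\beta)$, in probability with respect to $g\in\sN$. For
$\beta=\frac12$ one has $m=0$.
\end{theorem}

\begin{proof}
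Let $v=v_0^\pm$, and put $m=X(v\mathbf 1_{[1-\beta,\beta]})$. The limit law of
$m$ is given by Theorem \ref{wiener}(1). For fixed $\alpha$ and $\gamma$, the
point $g[\alpha,\gamma,0]$ is uniformly distributed on $\sN$. So Lemma
\ref{trunc} and Theorem \ref{wiener}(2), applied to $\lambda v$, show that
\[
\Delta_g(\lambda)=\int e^{i\Re(\lambda x)}\,d\nu_g(x)-e^{-(2-2\beta)|\lambda|^2/4}
\]
tends to zero in $L^2(\sN)$ for every $\lambda\in\CC$. By dominated
convergence, $\int_{\CC}|\Delta_g(\lambda)|^2e^{-|\lambda|^2}\,d^2\lambda$
tends to zero in mean. This weighted $L^2$-distance between characteristic
functions metrizes weak convergence of probability measures.
\end{proof}

Thus the standard Gaussian law holds at scale $Q^{-1/2}$, and fails at scale
$Q^{-\beta}$ for every $\beta\in(\frac12,1)$.

\subsection{Zeros}

\begin{theorem}[Local statistics of zeros]\label{zeros}
Fix a sign, and let $\rho$ run over the zeros of $L^\pm(\chi,s,a,c)$, counted
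with multiplicity.
\begin{enumerate}
\item The point process $\{(\rho-\frac12-it)\log Q\}$ converges in law on
$\Omega$ to the zero set of $\sG$. The intensity of the limit at $w=x+iy$ is
\[
\frac1{4\pi}\Big(\frac1{x^2}-\frac1{\sinh^2x}\Big)\,dx\,dy .
\]
\item Fix $K>0$. For all $(a,c)\in\Omega$ outside a set of area $o(1)$, every
zero with $|\rho-\frac12-it|\le K/\log Q$ is simple and lies off the critical
line.
\item Let $K\to\infty$ arbitrarily slowly. For all $(a,c)\in\Omega$ outside a
set of area $o(1)$, there is a zero with $|\rho-\frac12-it|\le K/\log Q$ and
$\Re(\rho)>\frac12$.
\end{enumerate}
\end{theorem}

\begin{proof}
The convergence in (1) follows from Theorem \ref{wave} and Hurwitz's theorem.
A Gaussian analytic function with variance $V(w)>0$ almost surely has only
simple zeros, and their intensity is $\frac1{4\pi}\Delta\log V$
\cite[Section 2.4]{HKPV}. Here
\[
V(w)=\int_0^1e^{-2xu}\,du=e^{-x}\,\frac{\sinh x}{x},
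\]
which gives the formula in (1).

In particular, $\sG$ almost surely has no zero on the imaginary axis. It is
an open condition on a holomorphic function that all its zeros in $|w|\le K$
be simple and off that axis. This gives (2).

The law of $\sG$ is invariant under $w\mapsto w+iy$. The covariances tend to
zero as $y\to\infty$, so this Gaussian flow is mixing, and hence ergodic. The
event that $\sG$ has a zero in $\Re(w)>0$ is invariant, and it has positive
probability by (1). It therefore has probability one. Having a zero in
$\{\Re(w)>0,\ |w|<K_0\}$ is an open condition on nonzero holomorphic
functions. Letting $K_0\to\infty$ gives (3).
\end{proof}

For $t=0$, part (3) says that for every primitive character of large
conductor, the Riemann hypothesis for most Lerch $L$-functions already fails
among the zeros nearest the central point.

\subsection{Character sums}

\begin{theorem}[Brownian limit]\label{brown}
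Let $\chi\pmod q$ be primitive. Let $x\in\{0,\dots,q-1\}$ and $a\in[0,1]$ be
independent and uniformly distributed. As $q\to\infty$, the process
\[
\Big(\frac{q}{\varphi(q)\log q}\Big)^{1/2}
\sum_{x<n\le x+q^u}\frac{\chi(n)e(na)}{\sqrt{n-x}},\qquad0\le u\le1,
\]
converges to complex Brownian motion in finite-dimensional distributions.
\end{theorem}

\begin{proof}
Take $t=0$, $\Omega=[0,1]\times(-1,0]$ and $x=\lfloor-qc\rfloor$, so that
$\lceil n+qc\rceil=n-x$. The expression in the theorem is $\sW(f)([a,c,0])$,
where $f(y)=(\lceil y\rceil\log q)^{-1/2}$ for $0<y\le\lfloor q^u\rfloor$ and
$f(y)=0$ otherwise. We have $\|f-f_v\|\to0$ for
$v=2^{-1/2}(\mathbf 1_{[0,u]},\mathbf 1_{[0,u]})$. Now apply Theorem
\ref{wiener}.
\end{proof}

\section{Concluding Remarks}\label{concl}

\subsection{Other levels}
We have worked at level $N=q$. For any nonzero multiple $N$ of $q$, the
function $L^\pm_{N,q}(\chi,s,a,c)$ of \cite{La} equals, up to sign,
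$|N/q|^{-s}L^\pm(\chi,s,Na/q,c)$ \cite[Theorem 9.4]{La}. Theorems \ref{wave}
and \ref{zeros}, with $\Omega$ the unit square, therefore carry over to every
level once this factor is removed. We have not treated imprimitive
characters.

\subsection{Moments}
The functions \eqref{defL} are not square-integrable when $\Re(s)=\frac12$,
because of their singularities along $qc\in\ZZ$. This is why the results are
stated as convergence in law. They give no bound for high moments, or for
values at a given point.

\subsection{Further work}
Two natural problems are not solved here. The first is the distribution in
$t$ at one given irrational point $(a,c)$; our proof needs small translations
of that point. The second is the distribution of $\sW_\chi(f)$ when $f$ lives
on a single scale $Q^u$, as in Harper's conjecture for unweighted character
sums \cite{Ha}. Our proof needs the variance to be spread over many scales.

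\appendix
\section{A Complete Character Sum}

We prove Lemma \ref{charsum}. Sums of this type go back to Burgess
\cite{Bu}. The precise factor $(q,mh)^{1/2}$ matters for us, so we give the
argument.

We use Weil's bounds (\cite{We}, \cite[Chapter 11]{IK}) in the following
form. Let $r$ be a rational function of bounded degree over $\mathbb F_p$. The
sum of a nontrivial multiplicative character of $r(x)$ is $O(\sqrt p)$ if $r$
has a simple zero or pole. The sum of a nontrivial additive character of
$r(x)$ is $O(\sqrt p)$ if $r$ is nonconstant.

\begin{proof}[Proof of Lemma \ref{charsum}]
By the Chinese remainder theorem we may take $q=p^n$. Write $(q,mh)=p^\nu$
and $k=n-\nu$. It suffices to prove $C(m,h)\ll p^{-k/2}$ with an absolute
constant, since $O(1)^{\omega(q)}\ll q^\varepsilon$. We may assume $k\ge1$.
Put
\[
P(x)=(x+m)(x+h),\qquad r(x)=\frac{x(x+m+h)}{P(x)}=1-\frac{mh}{P(x)} .
\]
Then $C(m,h)=\int_U\chi(r(x))\,dx$, where $U$ is the set of $x\in\ZZ_p$ for
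which $P(x)$ and $P(x)-mh$ are units.

Suppose first that $k=1$. We may assume that $p$ is odd. If $n=1$, then
$p\nmid mh$, and $m+h$ and $m-h$ do not both vanish modulo $p$. So $r$ has a
simple zero or pole, and Weil's bound applies. If $n\ge2$, then
$\xi\mapsto\chi(1+p^{n-1}\xi)$ is a nontrivial additive character modulo $p$,
because $\chi$ is primitive. So $\chi(r(x))$ is a nontrivial additive
character of $1/P(x)$, and Weil's bound applies again.

Now let $k\ge2$. We use the identity
\begin{equation}\label{ratio}
\frac{r(x+y)}{r(x)}=1+\frac{mh\,y\,(2x+m+h+y)}{P(x+y)\,(P(x)-mh)} .
\end{equation}
Put $j=\lfloor k/2\rfloor$ and $l=k-j\ge j$. Since $2(\nu+l)\ge n$ and $\chi$
is primitive, the map $\xi\mapsto\chi(1+p^{\nu+l}\xi)$ is an additive
character of exact modulus $p^j$. Take $y=p^l\xi$ in \eqref{ratio} and
average over $\xi\in\ZZ_p$. For $x\in U$, this shows that the class
$x+p^l\ZZ_p$ contributes zero unless $p^j\mid2x+m+h$. Hence
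$|C(m,h)|\le2p^{-j}$. This suffices if $k$ is even or $p=2$.

Finally let $k=2j+1$ with $p$ odd. Only the class $x_0+p^j\ZZ_p$ remains,
where $x_0=-(m+h)/2$, and we may assume that $x_0\in U$. By \eqref{ratio},
\[
r(x_0+p^j\xi)/r(x_0)\equiv1+p^{n-1}b\,\xi^2\pmod{p^n},
\]
where $b$ is a unit independent of $\xi$. The average of $\chi$ of this
expression over $\xi$ is a normalized quadratic Gauss sum, of modulus
$p^{-1/2}$. Thus $|C(m,h)|=p^{-j-1/2}=p^{-k/2}$.
\end{proof}

\end{document}
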